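# SMOOTH AND SINGULAR GAUGE-AVERAGING FUNCTIONALS FOR EUCLIDEAN MAXWELL THEORY ON MANIFOLDS WITH BOUNDARY

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how the one-loop divergence $\zeta(0)$ of Euclidean Maxwell theory depends on the gauge-averaging functional, for magnetic or electric boundary conditions. On any compact Riemannian manifold with boundary, $\zeta(0)$ is proved to be the same for all smooth functionals $h^{\mu\nu}\nabla_\mu A_\nu+B^\mu A_\mu$ with $h$ positive-definite and compatible with the boundary conditions. This settles the problem of two concentric 3-spheres for elliptic gauges, and corrects a published claim of gauge dependence for generic boundaries. On the 4-ball, the functionals involving the extrinsic curvature are singular at the origin. For them, the full $\zeta(0)$ is obtained in closed form for every value of the gauge parameter, and is the same in the magnetic and electric cases. The $\zeta$-functions of coupled gauge modes and ghosts have in general poles at $s=0$, which cancel in the total.

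PACS numbers: 0370, 0460

## 1. Introduction

Gauge fields on manifolds with boundary occur in the semiclassical wave function of the universe [1], whose scaling is governed by the value at the origin of a generalized $\zeta$-function [2,3]. For Maxwell theory, the Faddeev-Popov method starts from the action

$$
I_E=\int_M\left[\frac14F_{\mu\nu}F^{\mu\nu}+\frac{[\Phi(A)]^2}{2\alpha}\right]\sqrt{\det g}\;d^mx ,\tag{1.1}
$$

where $\Phi$ is the gauge-averaging functional and $\alpha>0$. This defines an operator $P$ on one-forms and a ghost operator $L$, proportional to $\epsilon\mapsto-\Phi(d\epsilon)$. The object of interest is

$$
\zeta(s)\equiv\zeta_P(s)-2\zeta_L(s).\tag{1.2}
$$

We always include zero-modes in $\zeta(0)$, as one does in the heat-kernel expansion. The boundary conditions are either magnetic,

$$
A_k=0,\qquad\Phi(A)=0,\qquad\epsilon=0\qquad\text{on }\partial M,\tag{1.3}
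$$

or electric,

$$
A_0=0,\qquad F_{0k}=0,\qquad\partial_0\epsilon=0\qquad\text{on }\partial M,\tag{1.4}
$$

where $0$ labels the normal direction and $k$ the tangential ones.

On the flat 4-ball with radial coordinate $\tau$, Esposito [4] introduced the family

$$
\Phi^{(b)}(A)\equiv\nabla^\mu A_\mu+bK^i_{\ i}A_0,\qquad K^i_{\ i}=3/\tau .\tag{1.5}
$$

His calculation for $b=-1$, $\alpha=1$ left undetermined the contribution of the coupled gauge modes and part of that of the ghost. Esposito, Kamenshchik, Mishakov and Pollifrone [5] completed it by diagonalizing the coupled system at $\alpha=1$. In the magnetic case they found $\frac{179}{1440}$ for $b=-1$, and $-\frac{31}{90}$ for the Lorenz gauge $b=0$. The latter value agrees with the covariant formulae [7,8]. They then obtained the magnetic value for all $b$, still at $\alpha=1$ [6]. The subject is reviewed in [9]. Three problems arise from this work.

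(i) *Two concentric 3-spheres.* Here $\zeta(0)$ vanishes in all the gauges solved in [5,6]. The main open problem stated in [6] is to prove gauge independence for arbitrary $\alpha$ and

$$
\Phi(A)=\gamma_1\,\partial_\tau A_0+\gamma_2\,\tau^{-1}A_0-\gamma_3\,{}^{(3)}\nabla^iA_i .\tag{1.6}
$$

(ii) *General boundaries.* Vassilevich [10] studied $\Phi=(\nabla^\mu+B^\mu)A_\mu$. He concluded that $\zeta(0)$ depends on $B$ for generic boundaries in three and four dimensions, and that the cancellation in (i) is peculiar to that geometry.

(iii) *One 3-sphere.* For $\alpha\neq1$ the diagonalization of [5,6] fails, so that the family (1.5) was not solved there in general. Moreover, different magnetic and electric values were reported in [6].

We prove that $\zeta(0)$ is gauge independent for smooth elliptic functionals on every compact manifold with boundary. This solves (i) whenever the ghost operator is elliptic, and reverses the conclusion in (ii). We then solve (iii) for all $b$ and $\alpha$, the result being (6.11).

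Several ideas are taken from earlier work. Formal gauge independence by means of Ward identities is classical [11,12], and has been extended to boundaries in [13]. Heat-kernel versions of these identities are used, for example, in [14]. Writing the variation of a heat trace as a derivative in proper time is the method of Ray and Singer [15] and Schwarz [16]. Our summation over harmonics is a form of the algorithm of Barvinsky, Kamenshchik and Karmazin [17].

The plan of the paper is the following. Section 2 treats smooth functionals. Sections 3, 4 and 5 analyze the coupled modes, the decoupled mode and the ghost for the family (1.5), and section 6 derives the full $\zeta(0)$. Section 7 collects results and open problems. Uniform estimates and an independent check are given in the appendices.

## 2. Smooth gauge-averaging functionals

Let $M$ be a compact Riemannian manifold of dimension $m\geq2$ with smooth boundary. We consider all functionals

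$$
\Phi(A)=h^{\mu\nu}\nabla_\mu A_\nu+B^\mu A_\mu ,\tag{2.1}
$$

where $h$ and $B$ are real and smooth, and $h$ is symmetric and positive-definite. In the electric case we also require the normal to be an eigenvector of $h$ on $\partial M$. Define

$$
G\equiv-\alpha^{-1/2}\Phi,\qquad P\equiv\delta d+G^\dagger G,\qquad L\equiv Gd,\tag{2.2}
$$

where $G^\dagger$ is the formal adjoint. The allowed operators $G$ form a convex set.

We use the following theorem of Seeley and Greiner [18-20]. Let $\mathcal A$ be a second-order differential system with local boundary conditions, elliptic with parameter with respect to $\mathbb C\setminus\mathbb R_+$. This condition involves only the principal parts. Then

$$
{\rm Tr}\,e^{-t\mathcal A}\sim\sum_{j\geq0}a_j(\mathcal A)\,t^{(j-m)/2}\qquad(t\to0^+),\tag{2.3}
$$

where the $a_j$ are integrals of local invariants over $M$ and $\partial M$. The remainders are uniform when the coefficients depend smoothly on parameters in a compact set.

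The theorem applies to the scalar operator $L$. To apply it to $P$, let $\mathcal V$ be the space of $H^1$ one-forms with $A_k=0$ (magnetic case) or $A_0=0$ (electric case) on $\partial M$. Then $P$ is the operator of the quadratic form $\|dA\|^2+\|GA\|^2$ on $\mathcal V$. The second conditions in (1.3) and (1.4) are the natural boundary conditions of this form. Thus $\mathcal V$ does not depend on $\Phi$, even though (1.3) does.

Write $A=A^T+d\epsilon$, with $\delta A^T=0$ and $\epsilon$ obeying the ghost boundary condition. Gaffney's inequality [21] gives $\|A^T\|_{H^1}\leq{\rm const}\,(\|dA\|+\|A\|)$. The elliptic estimate for $L\epsilon=GA-GA^T$ then bounds $d\epsilon$ in $H^1$. Hence

$$
\|A\|^2_{H^1}\leq{\rm const}\,\bigl(\|dA\|^2+\|GA\|^2+\|A\|^2\bigr)\qquad\text{on }\mathcal V .\tag{2.4}
$$

A symmetric coercive form defines a problem which is elliptic with parameter, so that (2.3) holds for $P$. Therefore $\zeta(0)=a_m(P)-2a_m(L)$ is the constant term of

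$$
\Theta(t)\equiv{\rm Tr}\,e^{-tP}-2\,{\rm Tr}\,e^{-tL}.\tag{2.5}
$$

It is unaffected by a constant rescaling of $L$.

Now join two gauges by the segment $G_r=G_0+r\dot G$, $0\leq r\leq1$. The form domain of $P_r$ and the domain of $L_r$ are fixed. First-order perturbation theory therefore gives

$$
\partial_r\Theta=2t\,{\rm Tr}\Bigl[\dot G\bigl(d\,e^{-tL}-(Ge^{-tP})^*\bigr)\Bigr].\tag{2.6}
$$

To express the right-hand side as a $t$-derivative, define

$$
X(t)\equiv\int_0^te^{-(t-\sigma)P}\,(d-G^\dagger)\,e^{-\sigma L}\,d\sigma .\tag{2.7}
$$

Let $\epsilon$ be smooth and supported in the interior, and put $\epsilon_\sigma\equiv e^{-\sigma L}\epsilon$. Then $d\epsilon_\sigma$ lies in the domain of $P$. In the magnetic case this holds because $\epsilon_\sigma$ and $L\epsilon_\sigma$ vanish on $\partial M$. In the electric case it holds because $\partial_0\epsilon_\sigma=0$ there and $d\epsilon_\sigma$ has no field strength. Moreover, one has the Ward identity $P\,d\epsilon_\sigma=G^\dagger L\epsilon_\sigma$. It follows that

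$$
\partial_\sigma\bigl[e^{-(t-\sigma)P}d\epsilon_\sigma\bigr]=-e^{-(t-\sigma)P}(d-G^\dagger)L\epsilon_\sigma ,
$$

and integration yields $d\epsilon_t-e^{-tP}d\epsilon=-X(t)L\epsilon$. On the other hand, replacing $\sigma$ by $t-\sigma$ in (2.7) and differentiating gives $X'(t)\epsilon=e^{-tP}(d-G^\dagger)\epsilon-X(t)L\epsilon$. Since such $\epsilon$ are dense, these two relations imply

$$
X'(t)=d\,e^{-tL}-(Ge^{-tP})^* .\tag{2.8}
$$

Insertion into (2.6) leads to the exact identity

$$
\Theta_1(t)-\Theta_0(t)=2t\,\frac{d\xi}{dt},\qquad\xi(t)\equiv\int_0^1{\rm Tr}\bigl[\dot GX_r(t)\bigr]dr .\tag{2.9}
$$

A non-vanishing constant term on the left would force a term in $\log t$ in $\xi(t)$. To exclude this, consider the operator

$$
\mathcal A_{r,\eta}\equiv\begin{pmatrix}P_r&G_r^\dagger-d\\ \eta\,\dot G&L_r\end{pmatrix},\qquad\eta\in\mathbb C,\tag{2.10}
$$

on pairs $(A,\epsilon)$, with the boundary conditions of $P_r$ and $L_r$. Its off-diagonal entries are of first order. Hence (2.3) applies, uniformly for $0\le r\le1$ and $|\eta|\leq1$, and the heat trace is holomorphic in $\eta$. By Duhamel's formula, $X_r(t)$ is the upper right block of $e^{-t\mathcal A_{r,0}}$, so that

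$$
{\rm Tr}\bigl[\dot GX_r(t)\bigr]=-\frac1t\,\frac{\partial}{\partial\eta}{\rm Tr}\,e^{-t\mathcal A_{r,\eta}}\Big|_{\eta=0}.\tag{2.11}
$$

Cauchy's formula on $|\eta|=1$ now shows that $\xi(t)$ has an asymptotic expansion in pure powers of $\sqrt t$. We have thus proved that, *for either set of boundary conditions, every functional (2.1) and every $\alpha>0$,*

$$
\zeta(0)=\zeta(0)\big|_{\text{Lorenz gauge},\ \alpha=1}.\tag{2.12}
$$

The finite part is controlled as well. Suppose that the spectra of $P_r$ and $L_r$ stay in the open right half-plane. Then $\xi$ decays exponentially, and the Mellin transform of (2.9) gives

$$
\zeta_1'(0)-\zeta_0'(0)=2\int_0^1\frac{\partial}{\partial\eta}a_{m+2}(\mathcal A_{r,\eta})\Big|_{\eta=0}dr .\tag{2.13}
$$

A change of gauge therefore alters the one-loop effective action only by local volume and surface terms.

Between two concentric 3-spheres, the functional (1.6) is of the form (2.1), up to an overall sign, when $\gamma_1\gamma_3<0$. This is exactly the condition for its ghost operator to be elliptic. The Lorenz value vanishes [5], and hence $\zeta(0)=0$ for all such $\gamma_i$ and all $\alpha$. The functionals of problem (ii) are the case $h=g$, so that (2.12) contradicts the gauge dependence stated in [10]. Appendix B checks the cancellation directly in three dimensions.

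## 3. Coupled gauge modes

From now on $M$ is the unit 4-ball and $\Phi=\Phi^{(b)}$. Section 2 does not apply for $b\neq0$, because $B^\mu$ is singular at the origin. We set

$$
c\equiv1+\tfrac32b,\qquad k\equiv\sqrt{n^2-1},\qquad\nu\equiv\sqrt{k^2+c^2},\qquad D\equiv\tau\frac{d}{d\tau}.\tag{3.1}
$$

Each operator is defined as the Friedrichs extension from fields vanishing near the origin. Upper and lower signs in contributions to $\zeta(0)$ will refer to the magnetic and electric cases respectively.

Let $Q^{(n)}$ be a scalar harmonic on $S^3$, with eigenvalue $k^2$ and degeneracy $n^2$. For $n\geq2$ write $A=\tau^{-1}v\,Q^{(n)}d\tau+k^{-1}w\,dQ^{(n)}$. The modes of [4] are $R_n=v/\tau$ and $g_n=kw$. The squared norm is $\int_0^1(v^2+w^2)\tau\,d\tau$, and

$$
2I_E=\int_0^1\Bigl[(Dw-kv)^2+\frac1\alpha(Dv+2cv-kw)^2\Bigr]\frac{d\tau}{\tau}.\tag{3.2}
$$

With eigenvalue $\lambda=-x^2$ and $z\equiv x\tau$, the eigenvalue equations are

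$$
\begin{aligned}
Dw&=kv+p_1,&\qquad Dp_1&=-kp_2+z^2w,\\
Dv&=-2cv+kw+\alpha p_2,&\qquad Dp_2&=2cp_2-kp_1+z^2v .
\end{aligned}\tag{3.3}
$$

At $z=x$ one imposes $w=p_2=0$ (magnetic case) or $v=p_1=0$ (electric case).

The exponents at the origin are $\nu+c$, $\nu-c$ and their negatives, with $\nu>|c|$. None is purely imaginary, so that near the origin the form (3.2) is equivalent to the $H^1$ norm in the variable $\log\tau$. The Friedrichs extension therefore selects the two-dimensional space of solutions which vanish at $z=0$. We call them regular. For $b=-1$ they are the solutions chosen in [4].

Let $F_n(x)$ be the determinant of the boundary values $(w,p_2)$, respectively $(v,p_1)$, of a basis of regular solutions. The exterior product of this basis solves a linear system with coefficients linear in $z^2$, whose largest exponent $2\nu$ is simple. It is therefore $z^{2\nu}$ times an entire function of $z^2$. This function has order at most $\frac12$, because in the variables $(v,w,p_1/z,p_2/z)$ the coefficients of (3.3) grow only as $|z|$.

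At $z=0$ the regular plane is spanned by a vector with $(v,w,p_1,p_2)=(\nu-c,k,0,0)$ and a vector with $(p_1,p_2)=(-k,\nu+c)$. Thus $x^{-2\nu}F_n$ does not vanish at $x=0$. Its zeros give the eigenvalues of a self-adjoint problem, with their multiplicities, and Hadamard's theorem yields

$$
F_n(x)={\rm const}\;x^{2\nu}\prod_\lambda\bigl(1+x^2/\lambda\bigr).\tag{3.4}
$$

Instead of diagonalizing (3.3), we pass to $\psi\equiv z^{-1}(p_1,p_2)^T$, that is, to the field strength and the gauge-averaging functional. The two equations on the right of (3.3) read

$$
z\begin{pmatrix}w\\v\end{pmatrix}=(D+C)\psi,\qquad C\equiv\begin{pmatrix}1&k\\k&1-2c\end{pmatrix}.\tag{3.5}
$$

The other two become

$$
D^2\psi=V\psi,\qquad V\equiv\begin{pmatrix}n^2+z^2&q\\q&\bar n^2+\alpha z^2\end{pmatrix},\tag{3.6}
$$

where

$$
q\equiv2(1-c)k,\qquad\bar n^2\equiv n^2+4c(c-1).\tag{3.7}
$$

No derivative coupling remains, whatever the value of $\alpha$.

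Let $U(z)$ be the matrix whose columns are the vectors $\psi$ of a regular basis. From (3.3),

$$
D(wp_1+vp_2)=p_1^2+\alpha p_2^2+z^2(v^2+w^2),\tag{3.8}
$$

and the analogous identity for a pair of solutions has a symmetric right-hand side. Integrating from the origin, one finds that $U$ is invertible for $z>0$, that $Y\equiv(DU)U^{-1}$ is symmetric, and that $Y+C>0$. By (3.5) and (3.6), and up to a sign of $F_n$,

$$
DY+Y^2=V,\qquad D\log|\det U|={\rm tr}\,Y,\qquad F_n=(Y+C)_{jj}\det U ,\tag{3.9}
$$

where $j=1$ in the magnetic case and $j=2$ in the electric case.

The eigenvalues of $V(0)$ are $(\nu+c-1)^2$ and $(\nu-c+1)^2$. For large $n$ the regular solutions are exactly those with $\psi\to0$ at the origin. The Frobenius argument above, applied to (3.6), then shows that $Y$ is analytic in $z^2$ near $z=0$, with

$$
Y(0)=V(0)^{1/2}=\nu+\frac{V(0)-\nu^2-(c-1)^2}{2\nu}.
$$

Consequently

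$$
(Y(0)+C)_{11}=\frac{(\nu+c)(\nu-c+1)}{\nu},\qquad(Y(0)+C)_{22}=\frac{(\nu-c)(\nu-c+1)}{\nu}.\tag{3.10}
$$

Appendix A proves that $Y\sim\sum_{l\ge0}Y_l$, uniformly as $\rho\equiv\sqrt{n^2+z^2}\to\infty$. Here $Y_l={\rm O}(\rho^{1-l})$ is determined by

$$
Y_0=V^{1/2},\qquad Y_0Y_l+Y_lY_0=-DY_{l-1}-\sum_{i=1}^{l-1}Y_iY_{l-i}.\tag{3.11}
$$

In particular ${\rm tr}\,Y_1=-\frac14D\log\det V$. At fixed $n$ one thus has ${\rm tr}\,Y=(1+\sqrt\alpha)z-1+{\rm O}(z^{-1})$, while $(Y+C)_{jj}$ grows linearly in $z$.

For each radial problem considered here, the corresponding function $\zeta_n(s)$ obeys, by (A.3),

$$
\sum_\lambda\log\bigl(1+x^2/\lambda\bigr)={\rm const}\cdot x+2\zeta_n(0)\log x+\zeta_n'(0)+{\rm O}(x^{-1}).\tag{3.12}
$$

From (3.4) and (3.9) we obtain, for the coupled modes with either set of boundary conditions,

$$
\zeta_n^{GM}(0)=-\nu\qquad\text{for all }n\geq2 .\tag{3.13}
$$

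## 4. Decoupled gauge mode

For $n=1$ only $v$ is present, and (3.2) gives $D^2v=(4c^2+\alpha z^2)v$. The Friedrichs solution is $v=I_{2|c|}(\sqrt\alpha\,z)$. The boundary condition is $Dv+2cv=0$ in the magnetic case and $v=0$ in the electric case.

One has $\log(x^{-\mu}I_\mu(x))=x-(\mu+\frac12)\log x+{\rm O}(1)$. By (3.12), a Bessel problem of order $\mu$ therefore contributes

$$
-\frac\mu2-\frac14\quad\text{(Dirichlet)},\qquad-\frac\mu2+\frac14\quad\text{(Robin)}.\tag{4.1}
$$

The Robin value includes the zero-mode when there is one. Hence

$$
\zeta_{R_1}(0)=-|c|\pm\frac14 .\tag{4.2}
$$

For $c=-\frac12$ these are the values found in [4]. For $|c|<\frac12$ this mode is discarded in [6], because $R_1$ is unbounded at the origin. We keep it, since it is square-integrable and the eigenfunctions of $P$ would otherwise be incomplete.

## 5. Ghost-field contribution

On the ball we normalize the ghost operator as in [4], $L=-\Phi^{(b)}d$. The effect of other normalizations is given after (6.12). The radial part of $L$ is $-\tau^{-2}(D^2+2cD-k^2)$, which is symmetric for the weight $\tau^{2c+1}$. The Friedrichs solutions are $\tau^{-c}I_\nu(x\tau)$, for all $n\geq1$.

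Define $y_\mu(z)\equiv zI'_\mu(z)/I_\mu(z)$. The eigenvalues are determined by the zeros of $I_\nu$ in the magnetic case, and of $(y_\nu-c)I_\nu$ in the electric case. By (4.1),

$$
\zeta_n^{gh}(0)=-\frac\nu2\mp\frac14\qquad\text{for all }n\geq1 .\tag{5.1}
$$

We now have to sum over $n$. Denote by $[f]_3$ the coefficient of $n^{-3}$ in the large-$n$ expansion of $f$. Appendix A shows that, for the coupled modes, for the ghost and for their linear combinations, $\sum_{n\geq2}n^2\zeta_n(s)$ has at most a simple pole at $s=0$, with residue $\frac12[\zeta_n(0)]_3$. It also shows that, if $\zeta_n(0)=e$ for all $n\ge2$, then

$$
\sum_{n\geq2}n^2\zeta_n(s)\Big|_{s=0}=-e+\frac12\bigl[\zeta_n'(0)\bigr]_3 .\tag{5.2}
$$

Since $[\nu]_3=-\frac18(1-c^2)^2$, equations (3.13) and (5.1) give

$$
\mathop{\rm Res}_{s=0}\zeta_P=2\mathop{\rm Res}_{s=0}\zeta_L=\frac{(1-c^2)^2}{16}.\tag{5.3}
$$

Poles of this kind are familiar on cones [22,23]. For $b=-1$ the ghost residue is $\frac9{512}$. The two unknown terms in equation (5.45) of [4] therefore have no separate finite values.

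The poles cancel in (1.2). Indeed, from now on let $\zeta_n\equiv\zeta_n^{GM}-2\zeta_n^{gh}$. Then

$$
\zeta_n(0)=\pm\frac12\quad(n\geq2),\qquad\zeta_{R_1}(0)-2\zeta_1^{gh}(0)=\pm\frac34 .\tag{5.4}
$$

## 6. The full $\zeta(0)$ value

The transverse modes do not depend on $b$ or $\alpha$. They contribute $-\frac{77}{180}$ in the magnetic case [3] and $\frac{13}{180}$ in the electric case [4]. By (5.2) and (5.4), in both cases

$$
\zeta(0)=-\frac8{45}+\frac12\bigl[\zeta_n'(0)\bigr]_3 .\tag{6.1}
$$

Only large $n$ is needed from here on. Let $T_n(\alpha)$ be the constant term, as $x\to\infty$, of $\int_0^x({\rm tr}\,Y-2y_\nu)\,dz/z$. Equations (3.9), (3.10) and (3.12) give, in the magnetic case and up to a term independent of $n$,

$$
\zeta_n'(0)=T_n(\alpha)-\log\frac{(\nu+c)(\nu-c+1)}{\nu}.\tag{6.2}
$$

In the electric case $\nu+c$ is replaced by $\nu-c$, and the ghost adds $2\log(\nu-c)$. The difference between the two cases is $\log(\nu^2-c^2)=\log(n^2-1)$, which contains no odd powers of $n$. The magnetic and electric values of $\zeta(0)$ are therefore equal.

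For $\alpha=1$ a constant rotation diagonalizes $V$, and ${\rm tr}\,Y=y_{\nu+c-1}+y_{\nu-c+1}$. The constant term of $\int_0^x(y_\mu-\mu)\,dz/z$ is $\log[2^\mu\Gamma(\mu+1)/\sqrt{2\pi}]$. Thus (6.2) becomes

$$
\log\frac{\Gamma(\nu+1+c)\,\Gamma(\nu+1-c)}{\Gamma(\nu+1)^2}-2\log\Bigl(1+\frac c\nu\Bigr)-\log\nu .
$$

By Stirling's series, its odd powers of $\nu$ are $(c^2-2c)\nu^{-1}+\frac16(c^2-4c^3+c^4)\nu^{-3}+{\rm O}(\nu^{-5})$. Using $[\nu^{-1}]_3=\frac12(1-c^2)$, one finds

$$
\bigl[\zeta_n'(0)\bigr]_3\Big|_{\alpha=1}=-\frac13+\frac13(1-c)^2(1-c-c^2).\tag{6.3}
$$

For general $\alpha$ we compare with the diagonal system obtained by setting $q=0$ in (3.6). Define

$$
J_\alpha(z)\equiv{\rm tr}\,Y-y_n(z)-y_{\bar n}(\sqrt\alpha\,z).
$$

Its value at $z=0$ is independent of $\alpha$, and it is ${\rm O}(z^{-1})$ at infinity. Hence

$$
T_n(\alpha)-T_n(1)=-\frac12\Bigl(\bar n+\frac12\Bigr)\log\alpha+\int_0^\infty(J_\alpha-J_1)\frac{dz}z .\tag{6.4}
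$$

Each ${\rm tr}\,Y_l$ is even in $q$, and each factor $q^2$ in its Taylor expansion lowers its order in $\rho$ by two. To find $J_\alpha$ up to ${\rm O}(\rho^{-4})$, one therefore needs only the $q^2$ and $q^4$ terms of ${\rm tr}\,Y_0$, the $q$-dependent part of ${\rm tr}\,Y_1$, and the $q^2$ term of ${\rm tr}\,Y_2$. The remainder is independent of $\alpha$ at $z=0$, and its derivative with respect to $z^2$ is ${\rm O}(\rho^{-6})$. Splitting the integral at $z=n$ shows that it contributes ${\rm O}(n^{-4})$ to (6.4).

To evaluate these terms, set for $0\le\theta\le1$

$$
\beta\equiv1+(\alpha-1)\theta,\qquad E\equiv(1-\theta)V_{11}+\theta V_{22}=n^2+4c(c-1)\theta+\beta z^2 .
$$

For $f(E)=\sqrt E$, the $q^2$ and $q^4$ terms of ${\rm tr}f(V)$ are $q^2f'[V_{11},V_{22}]$ and $\frac12q^4f'[V_{11},V_{11},V_{22},V_{22}]$, where the brackets denote divided differences. Their integral representation gives the contribution of ${\rm tr}\,Y_0$ to $J_\alpha$ as

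$$
-\int_0^1\Bigl[\frac{q^2}4E^{-3/2}+\frac{15q^4}{32}\theta(1-\theta)E^{-7/2}\Bigr]d\theta .\tag{6.5}
$$

The contribution of ${\rm tr}\,Y_1$ is $-\frac14D\log\bigl(1-q^2/(V_{11}V_{22})\bigr)$. Its integral does not depend on $\alpha$, and it drops out of (6.4).

In a basis where $V={\rm diag}(\omega_1^2,\omega_2^2)$, (3.11) gives $(Y_1)_{ij}=-(DV)_{ij}/(\omega_i+\omega_j)^2$, and then

$$
{\rm tr}\,Y_2=-\frac12D\,{\rm tr}\bigl(Y_0^{-1}Y_1\bigr)+\sum_{i,j}\frac{(DV)_{ij}^2}{4\omega_i\omega_j(\omega_i+\omega_j)^3}.\tag{6.6}
$$

The first term integrates to zero. In the $q^2$ part of the sum we may replace $\bar n$ by $n$, with an error ${\rm O}(\rho^{-5})$, so that $DV_{ii}=2(V_{ii}-n^2)$ in the original basis.

To lowest order the eigenbasis is rotated through the angle $q/(V_{11}-V_{22})$, and the eigenvalues are shifted by $\pm q^2/(V_{11}-V_{22})$. The diagonal and off-diagonal terms of the sum then give, respectively,

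$$
-q^2\,\frac{\varphi(V_{11})-\varphi(V_{22})}{V_{11}-V_{22}},\qquad\frac{2q^2}{\sqrt{V_{11}V_{22}}\,\bigl(\sqrt{V_{11}}+\sqrt{V_{22}}\bigr)^3},
$$

where

$$
\varphi(E)\equiv\frac{E-n^2}{4E^{5/2}}+\frac{5(E-n^2)^2}{16E^{7/2}} .
$$

The case $V_{11}=V_{22}$ follows by continuity. Differentiating the identity $(\sqrt{V_{11}}+\sqrt{V_{22}})^{-1}=\frac12\int_0^1E^{-1/2}d\theta$ once in each variable, we write the sum of the two terms as

$$
q^2\int_0^1\Bigl[\frac32\theta(1-\theta)E^{-5/2}-\varphi'(E)\Bigr]d\theta .\tag{6.7}
$$

The integrands in (6.5) and (6.7) depend on $\alpha$ and $z$ only through $\beta z^2$, and decay at infinity. The $z$-integration is therefore given by Frullani's formula,

$$
\int_0^\infty\bigl[f(\beta z^2)-f(z^2)\bigr]\frac{dz}z=-\frac12f(0)\log\beta .
$$

Since $\varphi'(n^2)=\frac14n^{-5}$, the integral in (6.4) equals

$$
\int_0^1\left\{\frac{q^2}{8\,[n^2+4c(c-1)\theta]^{3/2}}+\frac{15q^4}{64n^7}\theta(1-\theta)+\frac{q^2}{n^5}\Bigl[\frac18-\frac34\theta(1-\theta)\Bigr]\right\}\log\beta\;d\theta+{\rm O}(n^{-4}).\tag{6.8}
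$$

With $q^2=4(1-c)^2(n^2-1)$, the coefficients of $n^{-3}$ in the three terms in braces are $(1-c)^2$ times

$$
-\tfrac12+3c(1-c)\theta,\qquad\tfrac{15}4(1-c)^2\theta(1-\theta),\qquad\tfrac12-3\theta(1-\theta).
$$

Moreover $[\bar n]_3=-2c^2(1-c)^2$. Adding up,

$$
\bigl[T_n(\alpha)-T_n(1)\bigr]_3=(1-c)^2\Lambda ,\tag{6.9}
$$

$$
\Lambda\equiv c^2\log\alpha+3c(1-c)\,\Lambda_1+\frac34\bigl(5c^2-10c+1\bigr)\Lambda_2 ,\tag{6.10}
$$

where $\Lambda_1\equiv\int_0^1\theta\log\beta\,d\theta$ and $\Lambda_2\equiv\int_0^1\theta(1-\theta)\log\beta\,d\theta$.

Equations (6.1), (6.3) and (6.9) lead to our second result. *For all real $b$ and all $\alpha>0$, with magnetic or electric boundary conditions,*

$$
\boxed{\;\zeta(0)=-\frac{31}{90}+\frac{(1-c)^2}6\Bigl[1-c-c^2+3\Lambda\Bigr],\qquad c=1+\frac32b\;}\tag{6.11}
$$

*where $\Lambda$ is given by (6.10), with*

$$
\Lambda_1=\frac{\alpha(\alpha-2)\log\alpha}{2(\alpha-1)^2}+\frac{3-\alpha}{4(\alpha-1)},\qquad
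\Lambda_2=\frac{\alpha^2(\alpha-3)\log\alpha}{6(\alpha-1)^3}+\frac{\alpha}{3(\alpha-1)^2}-\frac5{36}.\tag{6.12}
$$

Both functions are regular at $\alpha=1$ and vanish there. If $L$ is multiplied by a constant $\sigma>0$, the pole (5.3) adds $\frac1{16}(1-c^2)^2\log\sigma$ to (6.11).

For the gauge $b=-1$ studied in [4], the result is

$$
\zeta(0)=\frac{179}{1440}+\frac9{32}\log\alpha-\frac{81}{32}\Lambda_1+\frac{783}{128}\Lambda_2 .\tag{6.13}
$$

There are three checks on (6.11). First, for $b=0$ it gives $-\frac{31}{90}$ for every $\alpha$, as (2.12) requires.

Second, for $\alpha=1$ it reproduces the value $\frac{179}{1440}$ of [5], and the polynomial part of equation (4.24) of [6], where $b$ has the opposite sign. The remaining term of that equation just removes (4.2) when $|c|<\frac12$. At $c=0$, where [6] reports different magnetic and electric values, our counting of the $n=1$ modes gives $-\frac8{45}$ for both.

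Third, suppose that both terms in $z^2$ in (3.6) are multiplied by $\alpha$. This is a mere rescaling of $z$, which changes $T_n$ by exactly $-(\nu+\frac12)\log\alpha$. In the calculation above it amounts to taking $\beta=\alpha$, that is, $\Lambda_1=\frac12\log\alpha$ and $\Lambda_2=\frac16\log\alpha$. Equation (6.9) then gives $\frac18(1-c^2)^2\log\alpha$, which is indeed $-[\nu]_3\log\alpha$.

## 7. Concluding remarks and open problems

Our findings are the following.

(1) On every compact manifold with boundary, all the smooth functionals (2.1) give the same $\zeta(0)$, including those which lead to non-minimal operators. If the spectra stay in the open right half-plane, the effective actions differ only by the local terms (2.13).

(2) On the 4-ball, the family (1.5) gives the value (6.11), for magnetic and electric boundary conditions alike. For $b\neq0$ it depends on the gauge parameter as well as on $b$.

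(3) Unless $b=0$ or $b=-\frac43$, the coupled gauge modes and the ghost have no separate $\zeta(0)$ values, because of the poles (5.3).

The authors of [5,6] suggested that the gauge dependence on the ball is caused by the origin. Result (1) proves this. If $b$ is smoothly switched off in an arbitrarily small neighbourhood of the origin, the boundary conditions are unchanged, and yet $\zeta(0)$ returns to $-\frac{31}{90}$ for all $\alpha$.

We have not evaluated $\zeta(0)$ on the ball for the functionals (1.6) with $\gamma_3\neq-\gamma_1$. Degenerate gauges, such as the Coulomb and axial ones, also lie outside our hypotheses. For gravitation, the gauge-invariant boundary conditions in the de Donder gauge are not strongly elliptic [24], so that the argument of section 2 would need a substitute for (2.3).

## Appendix A

Put $u\equiv z^2$. We say that $f$ has order $p$ if $\partial_u^if={\rm O}(\rho^{p-2i})$ for every $i\geq0$, uniformly in $n\geq2$ and $z\geq0$ for large $\rho$. The operator $D=2u\partial_u$ preserves the order. Since $q={\rm O}(\rho)$, there is a $\kappa>0$ such that $V\geq4\kappa^2\rho^2$ for large $\rho$. By (3.11), $Y_l$ is then symmetric and has order $1-l$.

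We first show that $Y\geq\kappa\rho$ for large $\rho$. By (3.9), the lowest eigenvalue $y$ of $Y$ obeys, almost everywhere,

$$
Dy\geq4\kappa^2\rho^2-y^2 .\tag{A.1}
$$

Since $D\rho\leq\rho$, it cannot cross $\kappa\rho$ downwards once $3\kappa\rho>1$. For large $n$ it starts above this value, because $Y(0)=V(0)^{1/2}$. For each of the remaining $n$, the bound $Y>-C$ shows that, at large $z$, $Dy\geq3\kappa^2\rho^2$ as long as $y\leq\kappa\rho$. Thus $y$ eventually reaches $\kappa\rho$.

Now let $\hat Y\equiv Y_0+\dots+Y_{N-1}$ and $Z\equiv Y-\hat Y$. By (3.11), $DZ+YZ+Z\hat Y$ has order $2-N$. Both $Y$ and $\hat Y$ are at least $\kappa\rho$, so that the Hilbert-Schmidt norm of $Z$ obeys

$$
D|Z|\leq-2\kappa\rho\,|Z|+{\rm const}\;\rho^{2-N}.\tag{A.2}
$$

A large multiple of $\rho^{1-N}$ is a supersolution. For large $n$ we start the comparison at $z=0$, where $Z=0$. For the finitely many other $n$ we start it at a large value of $z$. This gives $Z={\rm O}(\rho^{1-N})$.

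For $Z_i\equiv\partial_u^iZ$, differentiation and induction on $i$ give

$$
(D+2i)Z_i+YZ_i+Z_iY={\rm O}(\rho^{2-N-2i}).
$$

At $z=0$ this equation is algebraic and bounds $Z_i(0)$. The same comparison then shows that $Z$ has order $1-N$. The argument applies equally to the scalar functions $y_\nu$, $y_n$ and $y_{\bar n}$.

We turn to the sum over $n$. Let $H_n\equiv D\log F_n$, where $F_n$ is the function (3.4) or its ghost analogue. Then $\partial_uH_n=\sum_\lambda2\lambda/(u+\lambda)^2$, and hence

$$
\zeta_n(s)=\frac{\sin\pi s}{2\pi s}\int_0^\infty u^{-s}\,\partial_uH_n\,du,\qquad\tfrac12<{\rm Re}\,s<1 .\tag{A.3}
$$

This is continued to the right by integration by parts, and to the left by means of the large-$u$ expansion. That expansion of $H_n$ contains only powers of $u$, so that $\partial_uH_n$ has no term in $u^{-1}$. Thus $\zeta_n$ is regular at $s=0$, and expansion about this point gives (3.12).

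The diagonal entries of each $Y_l$ are even in $q$, and $q^2$, $\bar n^2$, $\nu^2$ are polynomials in $n^2$. By (3.9), $H_n$ is therefore a sum of terms homogeneous in $(n,z)$ of degrees $1,0,\dots,-3$, smooth in $(n^2,u)\neq(0,0)$, plus a remainder of order $-4$. Rescaling $u$ by $n^2$ in (A.3) yields

$$
\zeta_n(s)=\sum_{j=-1}^3\mu_j(s)\,n^{-j-2s}+r_n(s).\tag{A.4}
$$

The $\mu_j$ and $r_n$ are meromorphic, and regular at $s=0$ for the reason just given. For large $n$, $r_n$ is holomorphic in ${\rm Re}\,s>-\frac12$, and is ${\rm O}(n^{-4-2{\rm Re}\,s})$ locally uniformly there. With $\zeta_R$ the Riemann function, it follows that

$$
\sum_{n\geq2}n^2\zeta_n(s)=\sum_{j=-1}^3\mu_j(s)\bigl[\zeta_R(2s+j-2)-1\bigr]+\sum_{n\geq2}n^2r_n(s).\tag{A.5}
$$

Only the term $j=3$ can be singular at $s=0$. Its residue is $\frac12\mu_3(0)=\frac12[\zeta_n(0)]_3$.

If $\zeta_n(0)=e$ for all $n\geq2$, then (A.4) forces $\mu_j(0)=e\,\delta_{j0}$ and $r_n(0)=0$, and also $\mu_3'(0)=[\zeta_n'(0)]_3$. Since $\zeta_R(-2)=0$, equation (5.2) follows.

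## Appendix B

Since (2.12) disagrees with [10], we test it with the heat-kernel formula used there. Take a flat three-dimensional domain, $\alpha=1$, magnetic boundary conditions and $\Phi=(\partial^\mu+B^\mu)A_\mu$. On $\partial M$ let $B^\mu=Be^\mu$, where $e$ is the inward unit normal. Write $\nabla_ie_j=-K_{ij}$ and $K\equiv K_{ii}$, and let $B'$ be the inward derivative of the normal component of $B^\mu$.

One has $P=-[(\partial+\omega)^2+\mathcal E]$, with

$$
\omega_\mu^{ab}=\tfrac12\bigl(\delta^a_\mu B^b-\delta_\mu^bB^a\bigr),\qquad\mathcal E_{ab}=\partial_{(a}B_{b)}+\tfrac14\bigl(\delta_{ab}B^\mu B_\mu-3B_aB_b\bigr).\tag{B.1}
$$

For the ghost, $\mathcal E=-\frac12\partial_\mu B^\mu-\frac14B^\mu B_\mu$.

Let $\chi=+1$ on Robin components and $\chi=-1$ on Dirichlet components, and let $S$ be the Robin coefficient. Up to a common factor, the terms of $a_3$ which can depend on $B$ are the boundary integral of [7,25]

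$$
{\rm tr}\bigl(96\chi\mathcal E+96SK+192S^2-12\chi_{:i}\chi_{:i}\bigr).\tag{B.2}
$$

For $P$ one has $S=B-K$ on the normal component, and ${\rm tr}\,\chi\mathcal E=B'+BK-B^2$. The derivative $\chi_{:i}$ involves the full connection, including $\omega$. Its non-vanishing entries link the tangential direction $j$ to the normal, and equal $B\delta_{ij}-2K_{ij}$. Hence

$$
{\rm tr}\,\chi_{:i}\chi_{:i}=4B^2-8BK+8K_{ij}K_{ij} ,
$$

and the $B$-dependent part of (B.2) is

$$
96B'-96BK+48B^2 .\tag{B.3}
$$

For the ghost, $\chi=-1$ and $\partial_\mu B^\mu=B'-BK$, so that (B.2) equals $48B'-48BK+24B^2$. This is one half of (B.3). The dependence on $B$ thus cancels in $a_3(P)-2a_3(L)$ for every boundary geometry, in agreement with (2.12).
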